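\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cM}{\mathcal M}

\title[Bi-rotational and isoparametric self-shrinkers]{Uniqueness of bi-rotational and isoparametric self-shrinkers in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the properly embedded self-shrinkers in $\R^{p+q+2}$ with $O(p+1)\times O(q+1)$ symmetry when $p$ and $q$ are large. There are exactly four: the round sphere, two round cylinders, and one doughnut $S^1\times S^p\times S^q$. We also show that in high dimensions every isoparametric foliation with four principal curvatures carries exactly one embedded shrinking doughnut. The first result contrasts with the situation in $\R^4$ through $\R^7$, where there are further examples with conical ends.
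\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $\Sigma^n\subset\R^{n+1}$ is a {\bf self-shrinker} if
\begin{equation}
\label{eq:shrinker}
H=\langle X,\mathbf n\rangle ,
\end{equation}
so that $\sqrt{-2t}\,\Sigma$ moves by mean curvature flow. Angenent~\cite{Ang} found an embedded solution $\mathbb T$ of \eqref{eq:shrinker} with $O(n)$ symmetry and the topology of $S^1\times S^{n-1}$. Drugan and Nguyen~\cite{DN} used $\mathbb T$ as a barrier to separate the mean curvature flow of entire graphs from the heat flow, and noted that its uniqueness was unknown. The rotational case has since been settled. Kleene--M{\o}ller~\cite{KM} showed that a complete embedded self-shrinker of revolution is a plane, a sphere, a cylinder or a doughnut. Very recently, Perdomo--Wei~\cite{PW} proved that the doughnut is $\mathbb T$ (see also Duan~\cite{Duan} for $n=2$ and Peng~\cite{Peng} for reflection-symmetric doughnuts). An example of Palasek~\cite{Pal} shows that some symmetry assumption is necessary.

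The next symmetry class is the bi-rotational one, and more generally the class of hypersurfaces built from the leaves of an isoparametric foliation of $S^n$. Such a foliation has $g\in\{1,2,3,4,6\}$ principal curvatures, with multiplicities $m_1\le m_2$. Rotational symmetry corresponds to $g=1$ and bi-rotational symmetry to $g=2$. By a {\bf doughnut} of the foliation we mean a self-shrinker generated by a simple closed profile curve (see Section~\ref{sec:profile}). It is embedded and diffeomorphic to $S^1\times M$, where $M$ is a leaf. When $m_1=m_2$, doughnuts were constructed by McGrath~\cite{McG} for $g=2$ and by Riedler~\cite{Rie} for all $g$. Drugan--Lee--Nguyen~\cite[Section 7]{DLN} asked for existence and uniqueness results for closed bi-rotational self-shrinkers. To our knowledge, uniqueness of the doughnut was not known in any case with $g\ge2$.

We answer their question for embedded hypersurfaces when both factors are large, and we do not need to assume compactness.

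\begin{theorem}
\label{thm:birot}
There is a number $N$ such that for $p,q\ge N$ there are exactly four connected, properly embedded self-shrinkers in $\R^{p+1}\times\R^{q+1}$ invariant under $O(p+1)\times O(q+1)$. They are
\[
S^{p+q+1}(\sqrt{p+q+1}),\qquad S^p(\sqrt p)\times\R^{q+1},\qquad \R^{p+1}\times S^q(\sqrt q),
\]
and a doughnut diffeomorphic to $S^1\times S^p\times S^q$.
\end{theorem}

\begin{theorem}
\label{thm:iso}
There is a number $N$ such that an isoparametric foliation of $S^n$ has exactly one doughnut if $g=2$ and $m_1\ge N$, or if $g=4$ and $n\ge N$.
\end{theorem}

In particular, McGrath's doughnut is unique in high dimensions. The values $g=3,6$ occur only for $n\le25$ \cite{CR}. So for large $n$, Theorem~\ref{thm:iso} and \cite{PW} cover every isoparametric foliation, homogeneous or not, except those with $g=2$ and $m_1<N$.

These theorems do not settle the problem in all dimensions. The number $N$ comes from a compactness argument and is not explicit, and we leave open the uniqueness of the doughnut in the remaining cases. Theorem~\ref{thm:birot} does require a restriction on the dimension. In $\R^4$ through $\R^7$, Angenent, Ilmanen and Vel\'azquez found further bi-rotational examples with conical ends (see \cite{Ilm}).

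The idea of the proofs is to let the dimension go to infinity. Profile curves are geodesics of a conformal metric on a strip, and after rescaling these metrics converge. For $g=2$ the limit is the Gaussian plane, whose only simple closed geodesic is a circle. For $g=4$ and fixed $m_1$, the limit is the metric that governs self-shrinkers of revolution in $\R^{m_1+2}$, so $\mathbb T$ appears as a limit of isoparametric doughnuts. Two things have to be shown. First, a simple closed geodesic cannot escape to infinity. If it did, it would have a long thin cap, whose two sides would produce a positive Jacobi field. Second, the limit geodesics must be nondegenerate. This leads to a statement that holds in every dimension.

\begin{theorem}
\label{thm:nondeg}
For every $n\ge2$, Angenent's doughnut $\mathbb T\subset\R^{n+1}$ has no nonzero rotationally symmetric Jacobi field.
\end{theorem}

For $n=2$, this agrees with the computations of Berchenko-Kogan~\cite{BK}. Sturm comparison for the linearized profile equation is also used in \cite{Peng}. The extraction of a positive Jacobi field from two converging sheets is a standard device, used for self-shrinkers in \cite{CM2}, and compactness of rotational self-shrinkers in a fixed dimension is proved in \cite{MMM}. We use the theorem of Perdomo--Wei only for $g=4$. Theorems~\ref{thm:birot} and \ref{thm:nondeg} do not depend on it.

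\section{Profile curves}
\label{sec:profile}

\subsection{The geodesic equation}
We may assume that $g\in\{1,2,4\}$. Let $M_\varphi$, $0<\varphi<\pi/g$, be the regular leaves. Their volumes are proportional to $\sin^{m_1}(g\varphi/2)\cos^{m_2}(g\varphi/2)$, and $2(n-1)=g(m_1+m_2)$ \cite{CR}. A {\bf profile curve} in the strip $\{(\tau,\varphi)\}=\R\times(0,\pi/g)$ generates the hypersurface $\bigcup e^\tau M_\varphi$. This is a self-shrinker exactly when the curve is a geodesic of $e^{-2V}(d\tau^2+d\varphi^2)$, where
\[
V=\tfrac12e^{2\tau}-n\tau-m_1\log\sin(g\varphi/2)-m_2\log\cos(g\varphi/2)+\text{const}
\]
(see \cite{Rie}). Let $(\tau_0,\varphi_0)$ be the minimum point of $V$ and put
\[
x=\sqrt{2n}\,(\tau-\tau_0),\qquad y=\sqrt{2n}\,(\varphi-\varphi_0).
\]
Then $V=U(x)+W(y)$, and we normalize $U(0)=W(0)=0$. With $\beta=g/\sqrt{8n}$ and $\vartheta=g\varphi/2$, the components of $\nabla V$ are
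\[
\xi:=U'=\sqrt{n/2}\,\big(e^{x\sqrt{2/n}}-1\big),\qquad \eta:=W'=\beta(m_2\tan\vartheta-m_1\cot\vartheta).
\]
We have $W''=\beta^2(m_1+m_2+m_1\cot^2\vartheta+m_2\tan^2\vartheta)$ and $\frac18\le\beta^2(m_1+m_2)\le1$. Since $1\le m_1\le m_2$, it follows that
\begin{equation}
\label{eq:structure}
0<U''\le1+|\xi|,\qquad \tfrac18\le W''\le 3+\eta^2 .
\end{equation}

We parametrize geodesics by Euclidean arc length $\sigma$ and use a dot for $d/d\sigma$. Write the unit normal as $(c,s)=(\cos\theta,\sin\theta)$. The geodesic equation is
\begin{equation}
\label{eq:geo}
\dot x=-s,\qquad \dot y=c,\qquad \dot\theta=\kappa=\xi c+\eta s .
\end{equation}
It implies
\begin{equation}
\label{eq:flux}
(e^{-V}\dot x)^{\textstyle\cdot}=-e^{-V}\xi,\quad (e^{-V}\dot y)^{\textstyle\cdot}=-e^{-V}\eta,\quad (e^{-V}\kappa)^{\textstyle\cdot}=(W''-U'')e^{-V}sc .
\end{equation}
The coordinate axes are geodesics, so any other geodesic crosses them transversally. By \eqref{eq:flux}, on any other geodesic a critical point of $y$ is a strict maximum if $y>0$ and a strict minimum if $y<0$. The same holds for $x$. On an arc that is a graph over the $y$-axis, we take $|\theta|<\pi/2$ and $t=\tan\theta$, and \eqref{eq:geo} becomes
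\begin{equation}
\label{eq:graph}
x'=-t,\qquad \theta'=\xi+\eta t .
\end{equation}

The Jacobi operator is
\[
Lf=e^V(e^{-V}\dot f)^{\textstyle\cdot}+(\kappa^2+U''c^2+W''s^2)f ,
\]
and the second variation of length is $-\int fLf\,e^{-V}d\sigma$. A closed geodesic is {\bf nondegenerate} if $Lf=0$ has no nonzero periodic solution.

\subsection{The limit metrics}
\label{sec:limits}
Consider a sequence of foliations with $g$ fixed and $n\to\infty$, and let $V_j$ be the corresponding functions. Then $U_j\to x^2/2$. If $m_1\to\infty$, then $W_j\to gy^2/4$. If $g=4$ and $m_1=m$ is fixed, then $\vartheta/\beta\to r:=y+\sqrt m$ and $\eta\to r-m/r$. Up to constants, the limits we need are
\begin{align*}
\text{(I)}\quad&V=\tfrac12x^2+\tfrac12y^2 &&(g=2,\ m_1\to\infty),\\
\text{(II)}\quad&V=\tfrac12x^2+y^2 &&(g=4,\ m_1\to\infty),\\
\text{(III)}\quad&V=\tfrac12x^2+\tfrac12r^2-m\log r,\quad r>0 &&(g=4,\ m_1=m).
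\end{align*}
For $g=1$ the limit is $\frac12x^2+\frac14y^2$, which is (II) after exchanging and scaling the coordinates. The geodesics of (III) are the profile curves, in Cartesian coordinates, of the self-shrinkers of revolution in $\R^{m+2}$.

In each case the convergence is smooth on compact subsets of the limit domain $D$, and the limit satisfies \eqref{eq:structure}. By convexity, for each $C$ and large $j$, the sets $\{V_j\le C\}$ and $\{|\nabla V_j|\le C\}$ lie in a fixed compact subset of $D$. Because $m\ge1$, the integrals $\int e^U dx$ and $\int e^Wdy$ of the limit functions diverge at both ends of their intervals of definition.

\section{Compactness of simple closed geodesics}

In this section, $V_j\to V$ is one of the sequences above, including the one with $g=1$. We pass to subsequences without comment.

\subsection{Geodesics far from the origin}
The next two lemmas apply to $V$ and to $V_j$ for large $j$.

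\begin{lemma}
\label{lem:nomin}
If $\dot V=0$ at a point of a geodesic where $|\nabla V|\ge3$, then $\ddot V<0$ there.
\end{lemma}

\begin{proof}
Put $Z=|\nabla V|$. At such a point the normal is parallel to $\nabla V$ and $\kappa^2=Z^2$. By \eqref{eq:structure} and $\xi^2\eta^2\le Z^4/4$,
\[
Z^2\ddot V=U''\eta^2+W''\xi^2-Z^4\le 3Z^2+Z^3-\tfrac34Z^4<0 .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:turn}
Suppose that at some point of a maximal geodesic
\[
|x|\ge12,\quad |y|\le\tfrac1{10},\quad x\dot x\ge0,\quad y\dot y\ge0,\quad \dot y\ne0,\quad 2|\eta\dot x|\le|\xi\dot y| .
\]
Then $\dot V<0$ at a later point. In particular, an end along which $V$ is nondecreasing cannot cross the $x$-axis where $|x|\ge12$.
\end{lemma}

\begin{proof}
We use only the convexity of $U$, the bound on $W''$ in \eqref{eq:structure}, and the fact that $|\xi|\ge10$ for $|x|\ge11$. After reflections we may therefore assume that $x\ge12$, $y\ge0$ and $(\dot x,\dot y)=(\cos\alpha,\sin\alpha)$ with $0<\alpha\le\pi/2$. Then $\dot\alpha=\xi\sin\alpha-\eta\cos\alpha$.

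The function $\Theta=\xi\sin\alpha-2\eta\cos\alpha$ is initially nonnegative. At a zero of $\Theta$ with $0<\alpha<\pi/2$,
\[
\dot\Theta=\sin\alpha\cos\alpha\,\big(U''+\tfrac12\xi^2+2\eta^2-2W''\big)>0 .
\]
Hence $\Theta\ge0$ and $\dot\alpha\ge\frac12\xi\sin\alpha\ge5\dot y$ until $\alpha=\pi/2$. For $\pi/2\le\alpha\le3\pi/4$ the same inequality holds as long as $x\ge11$. Since $|\dot x|\le\dot y$ in this range, $x$ decreases by less than $1$.

Thus $\alpha$ reaches $3\pi/4$ at a point where $\xi\ge10$ and $y\le\frac1{10}+\frac{3\pi}{20}<0.6$. By \eqref{eq:structure}, $\eta\le\sqrt3\tan(\sqrt3\,y)<10$ up to this point, so the curve stays in the strip. At this point $\dot V=(\eta-\xi)/\sqrt2<0$.
\end{proof}

\subsection{Sheets and caps}

\begin{lemma}
\label{lem:sheets}
Let $\Gamma_j$ be embedded maximal geodesics for $V_j$, closed or not. If $a_j,b_j\in\Gamma_j$ converge to the same point of $D$, then their distance along $\Gamma_j$ tends to zero.
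\end{lemma}

\begin{proof}
Suppose this distance is bounded below. The parametrizations of $\Gamma_j$ based at $a_j$ and at $b_j$ converge to two maximal geodesics through the same point. They are tangent there because $\Gamma_j$ is embedded. After reversing one of them if necessary, they are the same geodesic $\gamma$.

Over any compact parameter interval of $\gamma$, the two pieces of $\Gamma_j$ are normal graphs. If these graphs met, they would be tangent and hence equal, and the distance from $a_j$ to $b_j$ along $\Gamma_j$ would be small. So their difference has no zero. It solves a linear equation whose coefficients converge to those of $L$. Normalizing its Cauchy data at one point and passing to the limit, we obtain a positive solution of $Lf=0$ on all of $\gamma$.

Such an $f$ is strictly concave in the variable $\int e^Vd\sigma$. We claim that this variable ranges over all of $\R$, which is a contradiction. This is clear on an end of infinite length. An end of finite length occurs only in case (III), and it tends to the line $r=0$. There $r$ is at most the remaining length and $e^V$ is comparable to $r^{-m}$, so the integral diverges again.
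\end{proof}

\begin{lemma}
\label{lem:caps}
Let $\Gamma_j$ be simple closed geodesics for $V_j$, with parametrizations converging to a maximal geodesic $\gamma$. Then $\gamma$ has no end on which $x$ or $y$ tends monotonically to an endpoint of its range.
\end{lemma}

\begin{proof}
Suppose that $y$ increases to the upper endpoint $y_\infty$. The other three cases are proved in the same way. The end is a graph over some interval $[y_0,y_\infty)$ with $y_0>0$. The corresponding component of $\Gamma_j\cap\{y>0\}$ has exactly one critical point of $y$. It therefore consists of two graphs $x=u_1(y)$ and $x=u_2(y)$ over $(0,R_j)$, with $u_1>u_2$, that meet at the top. One of them converges to the end of $\gamma$, and $\liminf R_j\ge y_\infty$.

Put $\ell=u_1-u_2$ and $\psi=\theta_1-\theta_2$. By \eqref{eq:graph},
\[
-\ell'=\tan\theta_1-\tan\theta_2,\qquad \psi'=\xi(u_1)-\xi(u_2)-\eta\ell' .
\]
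So $\psi+\eta\ell$ is increasing. It equals $\pi$ at the top, hence $\eta\ell\le2\pi$. Also $\psi'>0$ wherever $\psi=0$.

We claim that $\ell(y_0)\to0$. Otherwise $\ell(y_0)\ge\ve>0$ for all $j$. Fix $y_1>y_0$ where the limit function $\eta$ exceeds $4\pi/\ve$. For large $j$ we have $\ell(y_1)<\ell(y_0)$. Hence $\psi$ is positive somewhere in $(y_0,y_1)$, and so on all of $[y_1,R_j)$. There $-\ell'\ge\psi$.

On a compact subinterval of $[y_1,y_\infty)$ both graphs stay bounded, so $\xi(u_1)-\xi(u_2)\ge\ell/8$ for large $j$. (When the roles of $x$ and $y$ are exchanged, use $W''\ge\frac18$.) The positive function $z=e^{-W}\psi/\ell$ then satisfies
\[
z'\ge\tfrac18e^{-W}+e^Wz^2 .
\]
Fix $y_2\in(y_1,y_\infty)$. The first term gives $z(y_2)\ge\delta$ with $\delta>0$ independent of $j$. The second then gives $\int_{y_2}^{y_3}e^Wdy\le1/\delta$ for every $y_3<y_\infty$. This is false, and the claim follows.

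The two points of the cap at height $y_0$ thus converge to the same point. One arc of $\Gamma_j$ between them reaches height $R_j$, and the other reaches height $0$. This contradicts Lemma~\ref{lem:sheets}.
\end{proof}

\begin{proposition}
\label{prop:compact}
If $\Gamma_j$ is a simple closed geodesic for $V_j$, then a subsequence converges smoothly, with multiplicity one, to a simple closed geodesic for $V$.
\end{proposition}

\begin{proof}
We first show that $\max_{\Gamma_j}V_j$ is bounded. Suppose it tends to infinity. By Lemma~\ref{lem:nomin}, $\Gamma_j$ meets $\{|\nabla V_j|\le3\}$. Start at the last point of this set that precedes a maximum point of $V_j$. Up to the maximum point, $V_j$ has no local minimum and is therefore nondecreasing. In the limit we obtain an end of a geodesic $\gamma$ in $\{|\nabla V|\ge3\}$ along which $V$ is nondecreasing.

If $V$ were bounded on this end, the shifts $\gamma(\sigma+\cdot)$ would subconverge to a geodesic on which $V$ is constant, contrary to Lemma~\ref{lem:nomin}. So $V\to\infty$. By Lemma~\ref{lem:turn}, the end crosses the $x$-axis only finitely many times, so $y$ is eventually monotone. If $y$ does not tend to an endpoint of its range, then $|x|\to\infty$, and $x$ is eventually monotone. Both possibilities contradict Lemma~\ref{lem:caps}.

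Thus the curves $\Gamma_j$ lie in a compact subset of $D$ and have bounded curvature. If their lengths were unbounded, there would be pairs of points at distance at least $1$ along $\Gamma_j$ converging to the same point. Lemma~\ref{lem:sheets} excludes this. So $\Gamma_j$ converges to a closed geodesic, and by the same lemma its parametrization is injective.
\end{proof}

\section{Jacobi fields of Angenent's doughnut}

In this section $V$ is (II) or (III), and $w=W''$. In case (II) we read $1/r$ as zero, so that in both cases
\[
w-2=-\eta/r,\qquad w'=-2(w-1)/r .
\]
An {\bf oval} is a simple closed geodesic that has $\kappa>0$ and is symmetric under $x\mapsto-x$. The profile curve of $\mathbb T$ is convex and symmetric \cite{Ang}. By \eqref{eq:flux}, $e^{-V}\kappa$ is smallest at its vertical tangents, where $\kappa=|x|$, so it is an oval. Theorem~\ref{thm:nondeg} is therefore contained in the following statement.

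\begin{proposition}
\label{prop:nondeg}
Every oval is nondegenerate.
\end{proposition}

\subsection{The shape of an oval}
The right half of an oval is a graph over an interval $(y_-,y_+)$ containing $0$. Along it $\theta$ increases from $-\pi/2$ to $\pi/2$. Let $\bar y$ be the height where $\theta=0$. Primes denote derivatives in $y$. Define
\[
k=\theta'=x+\eta t,\qquad G=xk,\qquad \chi=(1+t^2)(G-1)+1-\frac{xt}r,\qquad \zeta=\frac{sc}x .
\]
From \eqref{eq:graph} we compute
\begin{gather}
\label{eq:system}
G'=\eta\chi,\qquad \chi'=2t(1+t^2)k\,(G-1)+\Big((1+t^2)\eta-\frac1r\Big)\chi ,\\
\label{eq:zeta}
(xt)'=\chi+\frac{xt}r,\qquad \zeta'=\frac{c^2k}x+\frac{s^2(1-G)}{x^2},\qquad (c^2)'=-2G\zeta .
\end{gather}
At both ends, $x/c\to1/\kappa=1/|\eta|$. Hence $G\to1$ and $\zeta\to\eta$ there.

\begin{lemma}
\label{lem:shape}
On $(y_-,y_+)$ we have $G<1$, $\chi>0$ and $x<1$. In case {\rm(III)}, the function $\mu=t/(rk)$ satisfies $-2<\mu<1$. In both cases $xt/r<1$.
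\end{lemma}

\begin{proof}
Equations \eqref{eq:system} form a homogeneous linear system for $(G-1,\chi)$. The solution is nonzero because $\chi(\bar y)=G(\bar y)>0$. On $I_+=[\max(0,\bar y),y_+)$ the off-diagonal coefficients are nonnegative. If $(G-1)\chi\ge0$ at some point of $I_+$, this persists, and $|G-1|$ is nondecreasing and eventually positive. That contradicts $G\to1$. So $(G-1)\chi<0$ on $I_+$. Running the system backward, we get the same on $I_-=(y_-,\min(0,\bar y)]$.

Since $\bar y$ lies in $I_+$ or $I_-$, we find $G(\bar y)<1$. Between $0$ and $\bar y$ we have $\eta t\le0$, so
\[
G\le x^2\le x(\bar y)^2=G(\bar y)<1 .
\]
This interval meets both $I_+$ and $I_-$. Hence $G<1$ everywhere and $\chi>0$ on $I_\pm$. Between $0$ and $\bar y$, the first term of $\chi'$ has the sign of $\bar y$. Integrating from $y=0$ toward $\bar y$ shows that $\chi>0$ there too.

Next, $(\log(x/c))'=t(G-1)/x$, so $x/c\le x(\bar y)<1$. In particular $|\eta|>1$ at both ends. In case (III) this says $|r^2-m|>r$. At the top it gives $r^2-m>1$, and at the bottom it gives $m-r^2\ge\max(r,1-r^2)>\frac12$. Now $\mu=xt/(rG)$ satisfies $\mu'=\chi x^2/(rG^2)>0$ and equals $1/(r^2-m)$ at the ends. Therefore $-2<\mu<1$, and $xt/r=G\mu<1$.
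\end{proof}

We will use the following form of Sturm's comparison theorem on the right half.
\begin{enumerate}
\item[(S)] Let $\mathcal L$ be a regular Sturm--Liouville operator in $\sigma$. Suppose that $F$ and $-\mathcal LF$ both have the sign of $y-y_*$ on $(y_-,y_+)$, for some $y_*$ in this interval. Then a nonzero solution of $\mathcal Lf=0$ that vanishes at both ends has no other zero.
\end{enumerate}
Indeed, Green's formula for $F$ and $f$ shows that $f$ cannot have two zeros in $[y_-,y_*]$ or two zeros in $[y_*,y_+]$.

A periodic Jacobi field is the sum of an odd one and an even one with respect to $x\mapsto-x$. We treat them in turn, using the identities $Lc=c$ and $Ls=ws$, which follow from \eqref{eq:geo} and \eqref{eq:flux}.

\subsection{Odd Jacobi fields}
For a constant $b$, let $F=(y-b)c-xs$. Then
\[
\frac Fc=y-b-xt,\qquad \frac{LF}c=y-b-\eta-(w-1)xt .
\]
By \eqref{eq:zeta} and Lemma~\ref{lem:shape},
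\[
\Big(\frac Fc\Big)'=(1+t^2)(1-G)>0,\qquad \Big(\frac{LF}c\Big)'=-(w-1)\Big(1-\frac{xt}r+\chi\Big)<0 .
\]
At $y=0$ we have $\eta=0$ and $w=2$, so the two quotients agree there. Choose $b$ so that they vanish there. Then (S) applies with $y_*=0$.

A nonzero odd Jacobi field $J$ vanishes at both ends, so it has one sign on the right half. But on this half $\int Jc\,e^{-V}d\sigma=\int J\,Lc\,e^{-V}d\sigma=0$, a contradiction.

\subsection{Even Jacobi fields}
Let $J$ be a nonzero even Jacobi field, so that $\dot J=0$ at both ends. If $J$ were positive on $(\bar y,y_+)$, Green's formula on this arc would give
\[
0<\int J\,ws\,e^{-V}d\sigma=-(e^{-V}\kappa J)(\bar y)\le0 .
\]
So $J$ has a zero in $(\bar y,y_+)$, and in the same way it has one in $(y_-,\bar y)$. Therefore
\[
\Psi=e^V(e^{-V}J)^{\textstyle\cdot}
\]
has an interior zero. It also vanishes at both ends, because $\dot V=0$ there. The equation $LJ=0$ gives $\dot\Psi=-(1+w)J$. Hence $\Psi$ is a nonzero solution of
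\[
\cM\Psi:=e^V(e^{-V}\dot\Psi)^{\textstyle\cdot}-\frac{w'c}{1+w}\,\dot\Psi+(1+w)\Psi=0 .
\]
By (S), the next lemma gives a contradiction and completes the proof of Proposition~\ref{prop:nondeg}.

\begin{lemma}
There are $y_*\in(y_-,y_+)$ and a smooth function $F$ such that $F$ and $-\cM F$ both have the sign of $y-y_*$ on $(y_-,y_+)$.
\end{lemma}

\begin{proof}
For a function $Y(y)$, and with $a=-w'/(1+w)$, equations \eqref{eq:flux} give
\[
\cM(xY)=x(wY-\eta Y')+xc^2(Y''+aY')-sc\,(2Y'+aY).
\]
In case (II), take $F=x(y-y_*)$. Then $\cM F=-2x(\zeta+y_*)$. The function $\zeta$ is increasing by \eqref{eq:zeta}, and $\zeta+y$ changes sign. We let $y_*$ be the zero of $\zeta+y$.

In case (III), take $F=x(r^2-m-\lambda)/r$ with $\lambda>-m$, and set
\[
\Pi=2r^2+m,\qquad d=m+2\lambda,\qquad A=\Pi+2m+d=2r^2+4m+2\lambda .
\]
Then
\[
\cM F=-\frac{2x}{r\Pi}\,E,\qquad E=\lambda\Pi+dc^2+Ar\zeta .
\]
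If we substitute $\lambda=r^2-m$ in $E$, the result is negative at $y_-$ and positive at $y_+$. So we can fix $\lambda$ such that $F$ and $E$ vanish at the same height $y_*$. It remains to show that $E'>0$ at every zero of $E$. By \eqref{eq:zeta},
\begin{equation}
\label{eq:Eprime}
rE'=4r^2\lambda+(A+4r^2-2dG)\,r\zeta+Ar^2\zeta' .
\end{equation}

\smallskip
\noindent\emph{Zeros with $t<0$.} Put $\omega=-rt/x$, $\nu=-1/\mu>\frac12$ and $l=\lambda/(\omega c^2)$. Then $r\zeta=-\omega c^2$ and $r^2k/x=\nu\omega$. The identity $k=x+\eta t$, the equation $E=0$, and \eqref{eq:Eprime} become
\begin{gather}
\label{eq:nu}
\nu=m+r^2\Big(\frac1\omega-1\Big),\qquad d\Big(\frac1\omega-1\Big)=(1-l)\Pi+2m,\\
\label{eq:lower}
\frac{rE'}{\omega c^2}=A(\nu-1)+A\omega(1-G)+2dG+4r^2(l-1).
\end{gather}
Here $d>0$. This is clear if $\lambda\ge0$, and otherwise it follows from $d/\omega=A-l\Pi$. So the two middle terms of \eqref{eq:lower} are positive.

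Suppose $l<1$. By \eqref{eq:nu}, $\omega<1$ and
\[
A(\nu-1)\ge r^2\,\frac Ad\,\big((1-l)\Pi+2m\big).
\]
If $\lambda\le0$, then $A\ge4d$. If $\lambda>0$, then $\lambda<\omega c^2<1$, so $A\ge2d$. In both cases $A(\nu-1)\ge4r^2(1-l)$, and $E'>0$.

Suppose $l\ge1$, so that $\lambda>0$. If $\nu\ge1$, no term of \eqref{eq:lower} is negative. If $\nu<1$, then \eqref{eq:nu} gives $\omega>1$ and $(l-1)\Pi>2m$. When $G\le\frac12$, the first two terms of \eqref{eq:lower} have a positive sum. When $G>\frac12$, the inequality
\[
G=\frac{x^2\nu\omega}{r^2}<\frac{\nu}{\nu+r^2-m}
\]
gives $r^2<2m$. The last term of \eqref{eq:lower} then exceeds $8mr^2/\Pi>r^2$. The two middle terms add up to at least $\min(A,2d)\ge2m+2\lambda$, and the first term exceeds $-A/2=-r^2-2m-\lambda$. Again $E'>0$.

\smallskip
\noindent\emph{Zeros with $t\ge0$.} Here $\lambda<0$, so $|d|<m$ and $A>4d$. Put $Z=r^2c^2k/x$. Then
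\[
r\zeta=\mu Z,\qquad r^2\zeta'\ge Z,\qquad r^2c^2=Z+(m-r^2)\mu Z,
\]
with $0\le\mu<1$. Using $E=0$ to eliminate the term $4r^2\lambda$ from \eqref{eq:Eprime}, we get
\begin{gather*}
rE'\ge\Big(A-\frac{4d}\Pi\Big)(1-\mu)Z+B\mu Z,\\
B=2\Pi+\frac{2m(2m+d)}\Pi-2dG-\frac{4d(1+m-r^2)}\Pi .
\end{gather*}
The first term is positive, so it suffices to show that $B\ge0$.

If $d\le0$, then $B\ge2\Pi-4|d|r^2/\Pi\ge2\Pi-2m\ge0$. If $d>0$, the first three terms of $B$ add up to at least $2\Pi+6m^2/\Pi-2m>4m$. So we only need
\[
d(1+m-r^2)\le m\Pi .
\]
This is clear for $r\ge1$. For $r<1$ we have $k\le x<1$, so $t=\mu rk<1$ and $c^2>\frac12$. Then $E=0$ gives $d\le-2\lambda\Pi=(m-d)\Pi$, that is, $d(1+\Pi)\le m\Pi$. Since $\Pi\ge m$, this finishes the proof.
\end{proof}

\section{Uniqueness of the doughnuts}

\subsection{The anisotropic Gaussian plane}

\begin{lemma}
\label{lem:oval}
Every simple closed geodesic $\Gamma$ of {\rm(II)} is an oval.
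\end{lemma}

\begin{proof}
\emph{Step 1: $\Gamma$ crosses the $y$-axis exactly twice.} The argument is a planar version of one used by Brendle~\cite{Bre}. If there are more crossings, the axis cuts the disc bounded by $\Gamma$ along at least two chords, and some closed piece $\Omega$ is adjacent to at least two of them. Say $\Omega\subset\{x\ge0\}$. Its boundary consists of geodesic arcs meeting at angles less than $\pi$.

Take an arc of $\Gamma$ in $\partial\Omega$ and join its endpoints by a shortest path in $\Omega$. This path is a geodesic. It does not lie in the axis, because $\Omega$ is adjacent to more than one chord. On it $x$ vanishes at the endpoints and $Lx=(\kappa^2+s^2)x$. So the normal variation of size $x$ has negative second variation, and if the path lies in $\partial\Omega$ we may direct the variation into $\Omega$. This contradicts minimality.

\smallskip
\noindent\emph{Step 2: $\kappa>0$.} By Step 1, $\Gamma$ consists of two graphs $y=f(x)$, which solve $f''=(1+f'^2)(xf'-2f)$. The slope $v=f'$ has simple zeros and satisfies
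\[
v''=\frac{2vv'^2}{1+v^2}+(1+v^2)(xv'-v).
\]
Suppose $v(x_0)=0$ with $x_0\ge0$, and say $v'(x_0)>0$. While $v\ge0$, we have $(xv'-v)'\ge x(1+v^2)(xv'-v)$. So $v/x$ is nondecreasing, and $v$ has no further zero. The same holds in $x\le0$, so $v$ has at most two zeros.

The limits of $v$ at the two ends have opposite signs, so $v$ has exactly one zero. Thus $\Gamma$ consists of four monotone arcs. By \eqref{eq:flux}, on each of them $e^{-V}\kappa$ is smallest at the vertical tangent, where $\kappa=|x|>0$.

\smallskip
\noindent\emph{Step 3: symmetry.} Write the two sides of $\Gamma$ as $x=u_1(y)$ and $x=-u_2(y)$ over $[y_-,y_+]$. Both $u_i$ solve \eqref{eq:graph}, and $u_1+u_2$ is positive inside and zero at the ends. Along the graph of $u_i$, set $S=e^{-V}s$, $C=e^{-V}c$ and $P=e^{-V}\kappa=uC+\eta S$. By \eqref{eq:flux},
\[
P'=S,\qquad S'=uC/c^2,\qquad (C^2)'=-2\eta e^{-2V}.
\]
At each end, each of $S$, $C$, $P$ takes the same value on the two graphs.

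Suppose $u_1\not\equiv u_2$. By uniqueness for \eqref{eq:geo} we have $u_1(y_+)\ne0$, and we may assume that $u_1(y_+)<0<u_2(y_+)$. Let $y_0$ be the largest zero of $u_1-u_2$, or $y_-$ if there is none. On $(y_0,y_+)$ we have $u_2>|u_1|$, hence $V_1<V_2$.

We claim that $S_1>S_2$ on $(y_0,y_+)$. This holds near $y_+$, where $S_1'<0<S_2'$. If the claim fails, consider the largest zero of $S_1-S_2$ in this interval. There $P_1<P_2$, so $u_1C_1<u_2C_2$. Also $|s_1|\le|s_2|$, so $c_1\ge c_2$. Hence $S_1'<S_2'$, which is impossible at this zero. The claim follows.

Consequently $P_1(y_0)<P_2(y_0)$. In particular $y_0>y_-$, so $u_1=u_2>0$ and $S_1\ge S_2$ at $y_0$. If $y_0\ge0$, then
\[
(C_1^2-C_2^2)(y_0)=2\int_{y_0}^{y_+}\eta\,(e^{-2V_1}-e^{-2V_2})\,dy>0 .
\]
This would give $P_1(y_0)>P_2(y_0)$. So the largest zero of $u_1-u_2$ exists and is negative. The same argument after the reflection $y\mapsto-y$ shows that the smallest zero is positive, a contradiction.
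\end{proof}

\subsection{From the limits to high dimensions}

\begin{proposition}
\label{prop:limit}
Each of {\rm(I)}, {\rm(II)}, {\rm(III)} has exactly one simple closed geodesic, and it is nondegenerate.
\end{proposition}

\begin{proof}
For (I), the only simple closed geodesic is the unit circle, by Abresch--Langer~\cite{AL}. On it $Lf=\ddot f+2f$, which has no nonzero $2\pi$-periodic solution.

For (III) we use the theorem of Perdomo--Wei~\cite{PW}: for every $n\ge2$, a compact embedded self-shrinker of revolution in $\R^{n+1}$ diffeomorphic to $S^1\times S^{n-1}$ is Angenent's doughnut. Nondegeneracy is Proposition~\ref{prop:nondeg}.

For (II), a simple closed geodesic exists by Proposition~\ref{prop:compact} applied to Angenent's doughnuts, with $g=1$ and $n\to\infty$. Every simple closed geodesic is nondegenerate by Lemma~\ref{lem:oval} and Proposition~\ref{prop:nondeg}. In the coordinate $y=r-\sqrt m$, the function (III) converges smoothly to (II) as $m\to\infty$. By the implicit function theorem, two distinct simple closed geodesics of (II) would give two of (III) for large $m$. So there is only one.
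\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
If the theorem fails, there is a sequence of counterexamples for which $V_j$ converges to (I), (II) or (III). Let $\Gamma$ be the geodesic given by Proposition~\ref{prop:limit}. By the implicit function theorem, for large $j$ there is exactly one closed geodesic of $V_j$ in a fixed $C^2$ neighborhood of $\Gamma$, and it is simple. By Proposition~\ref{prop:compact}, for large $j$ every simple closed geodesic of $V_j$ lies in this neighborhood. This is a contradiction.
\end{proof}

\section{Bi-rotational profile curves that do not close}

We now prove Theorem~\ref{thm:birot}. Here $g=2$, $n=p+q+1$ and $\{m_1,m_2\}=\{p,q\}$. Let $\Sigma$ be as in the theorem. Its intersection with the two coordinate subspaces has codimension at least two in $\Sigma$, so its profile curve in the open strip is connected. If this curve is closed, Theorem~\ref{thm:iso} applies. Otherwise it is a properly embedded line, and $V\to\infty$ at both of its ends. It is not the $x$-axis, which generates a singular cone.

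\begin{proposition}
\label{prop:once}
If $p$ and $q$ are large, a properly embedded geodesic line other than the $x$-axis meets the $x$-axis at most once.
\end{proposition}

\begin{proof}
Suppose $\Gamma_j$ is a sequence of counterexamples, so that $V_j$ converges to (I). By Lemma~\ref{lem:nomin}, the minimum points of $V_j$ on $\Gamma_j$ stay bounded.

Consider any limit $\gamma$ of parametrizations of $\Gamma_j$ based at bounded points. It is unbounded, since otherwise we would find points contradicting Lemma~\ref{lem:sheets}. By \eqref{eq:flux}, $e^{-V}\kappa$ is constant on $\gamma$, and $|\kappa|\le|(x,y)|$. So $\kappa\equiv0$, and $\gamma$ is a straight line through the origin.

Choose parametrizations $\gamma_j$ with $\gamma_j(0)\to0$ that converge to such a line. Any other strand through a bounded set would also pass near the origin, contrary to Lemma~\ref{lem:sheets}. Hence $\gamma_j(\sigma_j)$ is bounded only if $\sigma_j$ is bounded. In particular, for large $j$, we have $|\nabla V_j|>3$ on $\{|\sigma|\ge4\}$. Since $V_j\to\infty$ at both ends, Lemma~\ref{lem:nomin} shows that $V_j$ increases with $|\sigma|$ for $|\sigma|\ge5$. By Lemma~\ref{lem:turn}, all crossings of the $x$-axis have $|x|<12$, and so $|\sigma|\le13$.

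If the limit line is not the $x$-axis, then $y$ is strictly monotone on $[-13,13]$ for large $j$, and there is only one crossing. So the limit is the $x$-axis, and over any bounded interval $\Gamma_j$ is a graph $y=f_j(x)$ with $f_j\to0$. The functions $f_j/(|f_j(0)|+|f_j'(0)|)$ converge to a nonzero solution of
\[
\phi''-x\phi'+\phi=0 .
\]
Each $f_j$ has two zeros in $[-12,12]$, and the zeros of $\phi$ are simple, so $\phi$ has two zeros. It is therefore not a multiple of $x$, that is, $\phi(0)\ne0$.

Integrating the equation gives $x\phi'-\phi=-\phi(0)e^{x^2/2}$, so $\phi'/\phi\sim x$ as $x\to\infty$. Fix $x_1>12$ where $\phi\phi'>0$ and $2|\phi|<x_1|\phi'|$. For large $j$, the hypotheses of Lemma~\ref{lem:turn} hold at the point $(x_1,f_j(x_1))$, in the direction of increasing $x$. This contradicts the monotonicity of $V_j$ on that end.
\end{proof}

Suppose now that the profile curve of $\Sigma$ is not closed. The function $e^{-V}\dot y$ tends to zero at both ends. By \eqref{eq:flux} and Proposition~\ref{prop:once}, its derivative changes sign at most once. Therefore $\dot y$ does not change sign. Since
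\[
H=\langle X,\mathbf n\rangle=\pm e^\tau\dot y,
\]
we have $H\ge0$ on $\Sigma$ for one choice of normal.

A properly immersed self-shrinker has polynomial volume growth \cite{DX}. By Colding--Minicozzi~\cite[Theorem 0.17]{CM1}, a complete embedded self-shrinker with polynomial volume growth and $H\ge0$ is a round $S^i\times\R^{n-i}$. The flat factor must be invariant under $O(p+1)\times O(q+1)$, so it is $\{0\}$, $\R^{p+1}$ or $\R^{q+1}$. This gives the sphere and the two cylinders, and Theorem~\ref{thm:birot} is proved.

\end{document}
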